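\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newtheorem*{asmA}{H1}
\newtheorem*{asmB}{H2}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\Si}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ngt}{neg}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Prescribed bands, Weyl semimetals and Fermi arcs for the Schr\"odinger operator with periodic potentials}
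\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
The theory of Weyl points rests largely on tight-binding models. We prove that in dimension three all time-reversal symmetric spinless models occur in the spectrum of the Schr\"odinger operator $H=-\Delta+V(x)$. Given any space group and any real tight-binding model with that symmetry, we construct a smooth potential invariant under the group such that an isolated family of bands of $H$ reproduces the model. The error is as small as we please in $C^\ell$, and it vanishes to any given order at any finite set of quasi-momenta. Neither the lattice nor the energy is rescaled. It follows that $H$ can have Weyl points of every multiplicity, with prescribed positions and cones. We then determine exactly which finite configurations of cones form the entire Fermi set of such an operator: the only constraints are time reversal and the Nielsen--Ninomiya sum rule. Finally, we prove that every such semimetal has Fermi arcs joining its projected charges on every lattice surface, and that the arcs can be made to follow prescribed curves.
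\end{abstract}

\section{Introduction and Notations}
\subsection{Introduction}

A Weyl point is a conical intersection of energy bands of a three-dimensional crystal. It carries an integer charge, the flux of the Berry curvature out of a small sphere. A crystal whose Fermi level meets the bands only at such points is an ideal Weyl semimetal. Its charges add up to zero \cite{NN}, and its surface is predicted to carry Fermi arcs, which are open curves of surface states ending at the projections of the Weyl points \cite{Wan}. Intersections of higher multiplicity, and the symmetries that protect them, have been catalogued in \cite{Bradlyn16}. These predictions are usually derived for finite matrices depending on the quasi-momentum. Whether a given one is realized by a differential operator is a separate question.

For the operator
\begin{equation}\label{HV}
H=-\Delta+V(x),\qquad x\in\R^3,
\end{equation}
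with $V$ real and periodic, this question has been studied one degeneracy at a time. The starting point is the work of Fefferman and Weinstein on two-dimensional honeycomb potentials \cite{FW}. Guo, Zhang and Zhu \cite{GZZ} found a three-fold Weyl point for shallow potentials with body-centered cubic symmetry. They named higher multiplicities, surface states and Fermi arcs as the next problems. Drouot and Lyman \cite{DL} extended that result to generic coupling constants, treated the other cubic lattices, and asked for an operator with two-fold Weyl points. Lyman and Weinstein \cite{LW} recently obtained a stable pair of two-fold points by adding a small magnetic potential. These three-dimensional results are local in the Brillouin zone. They do not exclude other Bloch states at the energy of the cone, so they yield neither a semimetal nor a Fermi arc.

Global information on the bands is available in strong binding limits \cite{FLW,SW}. There one starts from an array of deep wells and computes the discrete model that it produces. We solve the inverse problem: we start from an arbitrary model and find the potential.

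Theorem \ref{thm:real} states that every real tight-binding model, with any of the space group symmetries, is reproduced by an isolated family of bands of \eqref{HV}. The approximation holds with derivatives on the whole Brillouin zone, and finitely many Taylor coefficients are matched exactly. Theorem \ref{thm:weyl} deduces that cones of every multiplicity and shape occur, and classifies the configurations of cones of ideal semimetals. In particular, there is a potential whose Fermi set consists of exactly four isotropic Weyl points, with no magnetic field. Theorem \ref{thm:arcs} gives Fermi arcs for every ideal semimetal, whether or not it comes from our construction. Theorem \ref{thm:shape} shows that their shape can be prescribed. Our potentials are large, and the prescribed bands are not the lowest ones.

Several ideas are borrowed. Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues of a Laplacian by degenerating to a graph and then using a stability argument. We follow that plan for whole families of matrices over the Brillouin zone. Limits of thin networks are studied in \cite{KZ,EP05}. They are used in \cite{EP13} to approximate vertex couplings, and \cite{Khr} prescribes the spectral gaps of periodic manifolds. Here the sites are joined by wires carrying waves of high frequency, which give couplings of either sign and of any size. Mirror symmetries are handled with Higman's linearization trick \cite{Higman}. The proof of Theorem \ref{thm:arcs} adapts the Toeplitz algebra approach to edge states \cite{KRS}. Its relevance to Fermi arcs was shown by Mathai and Thiang \cite{MT}, and Thiang \cite{Thiang} proved the existence of arcs for tight-binding models and effective Hamiltonians. The model used for Theorem \ref{thm:shape} is a version of Hosur's layered construction \cite{Hosur}.

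The paper is arranged as follows. Section 2 collects what we need on bifurcation matrices, charges and Schur complements. Section 3 defines the admissible models and states the realization theorem. Section 4 applies it to Weyl points under two assumptions \textbf{H1--H2}, which turn out to be necessary. The realization theorem is proved in Section 5, and Fermi arcs are treated in Section 6. Two lemmas are proved in the appendices.

\subsection{Notations and conventions}

\begin{itemize}
\item $\La\subset\R^3$ is any lattice, with basis $v_1,v_2,v_3$ and fundamental cell $\Omega$. The dual basis satisfies $q_i\cdot v_j=2\pi\delta_{ij}$ and spans $\La^*$. The Brillouin zone is the torus $\B=\R^3/\La^*$.
\item $G$ is a space group, that is, a discrete group of isometries of $\R^3$ whose translation subgroup is $\La$. The case $G=\La$ is allowed.
\item Potentials $V$ are smooth, real and $\La$-periodic. An operator is \emph{real} if it commutes with complex conjugation.
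\item Inner products and forms are antilinear in the first argument. The negative index of a Hermitian form $q$ is $\ngt(q)$.
\item A $\La$-periodic operator $A$ between spaces of sequences acts on $k$-pseudo-periodic sequences by a finite matrix $A(k)$. We write $\|A\|_{C^\ell}$ for the supremum of the operator norms of its $k$-derivatives of order at most $\ell$. We say that $A$ has \emph{finite range} if $A(k)$ is a trigonometric polynomial.
\item $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ denotes the Pauli matrices.
\end{itemize}

\section{Preliminaries}
\subsection{Bifurcation matrices and charges}

Let $H(k)$ be the operator \eqref{HV} on functions satisfying $u(x+v)=e^{ik\cdot v}u(x)$ for $v\in\La$. We identify such functions with elements of $L^2(\Omega)$. The resolvent of $H(k)$ is then compact and depends analytically on $k\in\B$; see \cite{Kuchment}. By adding a constant to $V$, we always put the Fermi level at $0$. The \emph{Fermi set} is
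\[
W=\{k\in\B:\ 0\in\spec H(k)\}.
\]
Let $k\in W$ and let $\Phi_1,\dots,\Phi_n$ be an orthonormal basis of $\ker H(k)$. As in \cite{GZZ}, up to a sign, the \emph{bifurcation matrix} is
\begin{equation}\label{bif}
M_k(\ka)=\big(\langle\Phi_a,-2i\ka\cdot\nabla\Phi_b\rangle\big)_{a,b=1}^n,\qquad\ka\in\R^3.
\end{equation}
Continue this basis to a smooth orthonormal frame for the $n$ eigenvalues near $0$. Since $e^{-i\ka\cdot x}He^{i\ka\cdot x}=H-2i\ka\cdot\nabla+|\ka|^2$, the matrix of $H(k+\ka)$ in this frame is
\begin{equation}\label{kp}
M_k(\ka)+O(|\ka|^2).
\end{equation}

\begin{defn}
A linear family $M(\ka)$ of Hermitian matrices is \emph{elliptic} if it is invertible for all $\ka\ne0$. Its \emph{charge} $c(M)$ is the Chern number of its negative eigenbundle over the unit sphere. The operator $H$ is an \emph{ideal semimetal} if $W\neq\emptyset$ and $M_k$ is elliptic for every $k\in W$.
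\end{defn}

An elliptic family has as many positive as negative eigenvalues, because $M(-\ka)=-M(\ka)$ and the sphere is connected. For $n=2$ it has the form $\alpha\cdot\ka+(A\ka)\cdot\sigma$ with $|\alpha\cdot\ka|<|A\ka|$ for $\ka\ne0$. This is the usual Weyl point, and its charge is $\pm1$.

Suppose that $H$ is an ideal semimetal. By \eqref{kp}, the points of $W$ are isolated, so $W$ is finite. On $\B\setminus W$ the spectral projection $P_-(k)$ of $H(k)$ for $(-\infty,0)$ is smooth and has constant finite rank. Its Chern form is the closed form
\[
\mathcal F=\frac{i}{2\pi}\operatorname{tr}(P_-\,dP_-\wedge dP_-).
\]
Near $k\in W$, the range of $P_-$ is the sum of a bundle that extends across $k$ and the negative eigenbundle of \eqref{kp}. Hence, for small $\rho>0$,
\begin{equation}\label{flux}
\int_{|k'-k|=\rho}\mathcal F=c(M_k).
\end{equation}

\subsection{Schur complements}\label{sec:schur}

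Let $q$ be a bounded sesquilinear form on a Hilbert space, and let $J$ be a bounded map onto a second Hilbert space. Suppose that $q$ is invertible on $\ker J$. Use the values of $J$ as coordinates on a complement of $\ker J$, and write $q$ in blocks, with $q_{22}$ the block on $\ker J$. The Schur complement
\[
F=q_{11}-q_{12}q_{22}^{-1}q_{21}
\]
does not depend on the choice of the complement. Block elimination shows that $q$ is invertible if and only if $F$ is, and that
\begin{equation}\label{schur}
Jq^{-1}J^*=F^{-1},\qquad \ngt(q)=\ngt(q_{22})+\ngt(F).
\end{equation}
The first identity applies to invertible $q$ and the second to Hermitian $q$.

\section{Realization of tight-binding models}
\subsection{Admissible models}

Take finitely many finite subgroups $K_i\subset G$, each with a finite-dimensional real orthogonal representation. The complexified sum of the induced representations of $G$ is called a band representation \cite{TQC}. It describes orbitals of given symmetry types attached to the points of $G/K_i$. The lattice acts freely on $G/K_i$ with finitely many orbits. We can therefore identify the representation space with $\ell^2(\La;\C^m)$, keeping the complex conjugation, so that $\La$ acts by translations.

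\begin{defn}
An \emph{admissible model} is a bounded, real, self-adjoint operator $h$ on a band representation which commutes with $G$ and whose $m\times m$ matrix $h(k)$ is smooth in $k$.
\end{defn}

For $G=\La$, an admissible model is just a smooth Hermitian matrix function on $\B$ with
\begin{equation}\label{TR}
h(-k)=\ol{h(k)}.
\end{equation}
Admissible models of finite range are dense in the $C^\ell$ norm. To see this, truncate the Fourier series and average over $G/\La$.

\subsection{The realization theorem}

\begin{thm}\label{thm:real}
Let $G$ be a space group and $h$ an admissible model with $m$ bands. Let $E>\|h\|$, $\ell\in\N$ and $\e>0$, and let $Z\subset\B$ be finite. Then there exist a $G$-invariant potential $V$ and a real $G$-equivariant isometry $\Phi:\ell^2(\La;\C^m)\to L^2(\R^3)$, with fibers smooth in $k$, such that the following hold.
\begin{enumerate}
\item[(1)] For every $k$, the operator $H(k)$ has exactly $m$ eigenvalues in $(-E,E)$ and none at $\pm E$. The range of $\Phi$ is the spectral subspace of $H$ for this interval.
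\item[(2)] The admissible model $\tilde h=\Phi^*H\Phi$ satisfies $\|\tilde h-h\|_{C^\ell}<\e$.
\item[(3)] The matrix $\tilde h(k)-h(k)$ and its derivatives up to order $\ell$ vanish at every point of $Z$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec:proof}.

\begin{rem}
One cannot take $\e=0$, since $h=0$ would give a constant band, which is impossible \cite{Thomas}. Condition \eqref{TR} is also natural: every isolated family of bands of \eqref{HV} has a smooth frame in which it holds \cite{FMP}. Thus, for $G=\La$, the theorem identifies the closure of the set of all effective Hamiltonians written in such frames. Nothing similar is true in one dimension, where each band is monotone on half of the Brillouin zone.
\end{rem}

\begin{exa}
Let $G=\La$ and $m=1$. Every smooth even function on $\B$ is a $C^\ell$ limit of isolated band functions. Hence every regular level set of such a function is, up to a small isotopy, the entire Fermi surface of an operator \eqref{HV}.
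\end{exa}

\begin{exa}\label{ex:spin1}
Let $G=\Z^3\rtimes O$, where $O$ is the rotation group of the cube, and induce from the representation of $O$ on $\R^3$. The model
\[
h(k)z=i\,(\sin k_1,\sin k_2,\sin k_3)\times z,\qquad z\in\C^3,
\]
is admissible. Theorem \ref{thm:real} gives a $G$-invariant $V$ with a triple eigenvalue at $k=0$ and $M_0(\ka)=i\ka\times{}$. The three bands are $0$ and $\pm|\ka|$, up to $O(|\ka|^2)$. The outer two have Chern numbers $\pm2$ on small spheres, whereas the Berry curvature vanishes for the even potentials of \cite{GZZ}.

This point survives all small $G$-invariant perturbations. Indeed, the eigenspace is irreducible under $O$, so it cannot split. In a real basis $M_0(\ka)=i(A\ka)\times{}$, where $A$ commutes with $O$ and is therefore a scalar, close to $1$.
\end{exa}

\section{Weyl points and ideal semimetals}

Let $Z\subset\B$ be finite and nonempty. For each $k\in Z$, let $M_k(\ka)$ be a linear family of Hermitian matrices of any size $n_k$. We consider two assumptions on these data.

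\begin{asmA}
$Z=-Z$, and $M_{-k}(\ka)=-\ol{M_k(\ka)}$ for all $k\in Z$.
\end{asmA}
\begin{asmB}
Every $M_k$ is elliptic, and $\sum_{k\in Z}c(M_k)=0$.
\end{asmB}

\begin{thm}\label{thm:weyl}
Let $\La$ be any lattice.
\begin{enumerate}
\item[(1)] If \textbf{H1} holds, there is a potential for which, at each $k\in Z$, the eigenvalue $0$ has multiplicity exactly $n_k$ and bifurcation matrix $M_k$.
\item[(2)] If \textbf{H1--H2} hold, the potential can be chosen so that, in addition, $W=Z$. Then $H$ is an ideal semimetal.
\item[(3)] Conversely, the Fermi set and the bifurcation matrices of any ideal semimetal satisfy \textbf{H1--H2} in suitable bases.
\end{enumerate}
\end{thm}

\begin{proof}
We take $G=\La$ and argue in four steps.

1. Necessity. Use complex conjugate bases at $k$ and $-k$, and a real basis if $k=-k$ in $\B$. Then \eqref{bif} gives \textbf{H1}. The sum rule in \textbf{H2} follows from \eqref{flux} and Stokes' theorem; this is the argument of Nielsen and Ninomiya \cite{NN}.

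2. Proof of (1). Choose $m\ge\max n_k$. Near each $k\in Z$ put $h(k+\ka)=M_k(\ka)\oplus I$, and extend by zero with a radial cutoff. By \textbf{H1}, $h$ satisfies \eqref{TR}. Apply Theorem \ref{thm:real} with $\ell=1$. By \eqref{kp}, the bifurcation matrix of $H$ at $k\in Z$ is the compression of $d\tilde h(k)=dh(k)$ to $\ker\tilde h(k)=\ker h(k)$. This is $M_k$.

3. A model invertible outside $Z$. Assume \textbf{H1--H2}, and choose an even $m\ge\max n_k$. Let $\mathcal E$ be the set of Hermitian $m\times m$ matrices with $m/2$ positive and $m/2$ negative eigenvalues. It is homotopy equivalent to a complex Grassmannian. So it is connected and simply connected, and a map $S^2\to\mathcal E$ extends to the ball exactly when its negative eigenbundle has Chern number zero.

On closed balls of a small common radius around the points of $Z$, put $h(k+\ka)=M_k(\ka)\oplus\operatorname{diag}(I,-I)$. Let $X$ be the complement of the open balls. We extend $h:\partial X\to\mathcal E$ to $X$, respecting \eqref{TR}. Triangulate $X$ so that $k\mapsto-k$ is simplicial and maps no simplex of positive dimension to itself. This is possible because the fixed points are isolated. Assign real matrices to the fixed vertices. The other simplices come in pairs, so we can extend $h$ over the $2$-skeleton by treating one simplex of each pair.

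For a $3$-simplex $\Delta$, oriented as $\B$, let $o(\Delta)$ be the Chern number over $\partial\Delta$. The map $k\mapsto-k$ reverses orientation, and conjugation changes the sign of a Chern number. Hence $o(-\Delta)=o(\Delta)$. Also $\sum_\Delta o(\Delta)=-\sum_k c(M_k)=0$.

Suppose that $\Delta$ and $\Delta'\ne\pm\Delta$ share a face. Changing $h$ inside that face, and symmetrically inside its negative, transfers any chosen integer from $o(\pm\Delta)$ to $o(\pm\Delta')$. Since $X$ is connected, we can make $o$ vanish except on one pair $\pm\Delta$. Then $2o(\Delta)=0$, so $o$ vanishes everywhere and $h$ extends to $X$. Finally, smooth $h$ away from $Z$ and replace it by $\frac12\big(h(k)+\ol{h(-k)}\big)$. We obtain an admissible model with
\begin{equation}\label{invbound}
\|h(k)^{-1}\|\le C/\operatorname{dist}(k,Z).
\end{equation}

4. Proof of (2). Apply Theorem \ref{thm:real} to this model with $\ell=1$. Then $\|\tilde h(k)-h(k)\|\le C'\e\operatorname{dist}(k,Z)$. For small $\e$, \eqref{invbound} shows that $\tilde h(k)$ is invertible outside $Z$. Thus $W=Z$, and the bifurcation matrices are identified as in Step 2.
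\end{proof}

\begin{exa}
Let $\pm k_1,\pm k_2$ be any four distinct points. Put $M_{k_1}=\ka\cdot\sigma$ and $M_{k_2}=-\ka\cdot\sigma$, and define the other two matrices by \textbf{H1}. We get an ideal semimetal with exactly four Weyl points, at which the bands are $\pm|\ka|+O(|\ka|^2)$. These are Weyl points in the isotropic sense of \cite[Definition 1]{DL}. Replacing $\sigma$ by the spin matrices in dimension $n$, part (1) gives $n$-fold Weyl points for every $n\geq2$. For even $n$, part (2) gives an ideal semimetal. Without a protecting symmetry, as in Example \ref{ex:spin1}, we do not claim that points of multiplicity above two are stable.
\end{exa}

\section{Justification of the realization theorem}\label{sec:proof}

The potential will describe a network of small wells joined by thin wires. Different wires must not meet. A wire that crosses a mirror plane of $G$ meets its own image, so we first reduce to models that need no such wires.

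\subsection{Local models}

A \emph{mirror} is the fixed plane of a reflection in $G$. A \emph{chamber} is a connected component of the complement of all mirrors. If there are no mirrors, the only chamber is $\R^3$. A point is \emph{free} if its stabilizer in $G$ is trivial. Inside a chamber the non-free points form a locally finite union of points and pieces of lines, so the free points of a chamber form a connected set.

A \emph{site set} $\Si\subset\R^3$ is a finite union of $G$-orbits of points which are either free or have a stabilizer generated by one reflection. A \emph{local model} is a real, symmetric, $G$-invariant matrix $t$ of finite range on $\ell^2(\Si)$ which couples two sites only if they lie in the closure of a common chamber.

\begin{lem}\label{lem:local}
Let $\Theta$ be a compact subset of a finite-dimensional space of admissible models of finite range on one band representation, with $\|h\|<E$ on $\Theta$. Let $\ell\in\N$ and $\e>0$. Then there exist a site set $\Si$, a real equivariant isometry $\iota:\ell^2(\La;\C^m)\to\ell^2(\Si)$ of finite range, and an affine map $h\mapsto t$ into local models, with the following properties for $h\in\Theta$. The matrix $t(k)$ has exactly $m$ eigenvalues in $(-E,E)$ and none at $\pm E$, and
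\[
\|\iota^*(t-\mu)^{-1}\iota-(h-\mu)^{-1}\|_{C^\ell}<\e\qquad\text{for }\mu\in\C,\ |\mu|=E.
\]
\end{lem}

The proof is in Appendix \ref{app:A}. For $G=\La$ there is nothing to prove: we place the $m$ orbitals on $m$ different orbits and take $t=h$. This is the only case used in Theorems \ref{thm:weyl} and \ref{thm:shape}.

\subsection{The network potential}

\begin{prop}\label{prop:net}
Let $\Theta$ be a compact subset of a finite-dimensional space of local models on $\Si$, with $\pm E\notin\spec t$ for $t\in\Theta$. Let $\ell\in\N$ and $\e>0$. For each $t\in\Theta$ there exist a $G$-invariant potential $V$ and a bounded real equivariant operator $J:L^2(\R^3)\to\ell^2(\Si)$, with fibers smooth in $k$, such that the following hold.
\begin{enumerate}
\item[(1)] $\pm E\notin\spec H$, and $H(k)$ and $t(k)$ have the same number of eigenvalues in $(-E,E)$.
\item[(2)] $\|J(H-\mu)^{-1}J^*-(t-\mu)^{-1}\|_{C^\ell}<\e$ for $|\mu|=E$.
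\item[(3)] $J(H-\mu)^{-1}J^*$ depends continuously on $(t,\mu)$ in the $C^\ell$ norm.
\end{enumerate}
\end{prop}

\begin{proof}
There are two kinds of parameters. Large wave numbers $\xi_e$ are chosen first, and a small radius $r$ afterwards. Constants may depend on the $\xi_e$. Unless they carry the index $r$, they do not depend on $r$. They are uniform for $t\in\Theta$, for complex $|\mu|\le E$, and for $k$ in a fixed ball containing a cell of $\La^*$.

\medskip
1. The network. Write the quadratic form of $t$ as
\begin{equation}\label{tform}
\langle z,tz\rangle=\sum_{a\in\Si}\alpha_a|z_a|^2+\sum_e2t_e\re\big(\ol{z_{e_-}}\,z_{e_+}\big).
\end{equation}
Here $G$ acts freely on the set of edges $e$, with finitely many orbits. The endpoints $e_-\ne e_+$ lie in the closure of a common chamber, and $\alpha_a,t_e$ are real and $G$-invariant. To obtain \eqref{tform}, pick one pair from each orbit of coupled pairs, take its copies indexed by $G$, and divide the coefficient by the order of the stabilizer of the pair. Next replace each edge by two parallel edges with coefficients $t_e+T$ and $-T$, for a large constant $T$. Then every $t_e$ is affine in $t$, has a fixed sign on $\Theta$, and is bounded away from zero.

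Choose equivariantly a smooth embedded arc from $e_-$ to $e_+$ for every edge. We require the arcs to be straight near their ends, and their interiors to be pairwise disjoint and to avoid $\Si$. This is possible by general position in the three-dimensional manifold of free points modulo $G$. Let $L_e$ be the length of the arc, and prolong the arc a little in a straight line at both ends. A parallel normal frame gives tubular coordinates $(s,y)\in\R\times\R^2$, with $e_-$ at $s=0$ and $e_+$ at $s=L_e$. In these coordinates the metric is
\begin{equation}\label{metric}
(1+O(|y|))\,ds^2+|dy|^2.
\end{equation}
Consider the balls $\{|x-a|<5r\}$ and the tubes $\{-2r<s<L_e+2r,\ |y|<2r\}$. There is a constant $N\geq1$ such that, for small $r$, the \emph{middle part} of each tube, where
\[
s\in I_e:=[Nr,L_e-Nr],
\]
meets no ball and no other tube. We call the rest of the tube its two \emph{end parts}.

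Choose representatives $a_i$ of $\Si/\La$. Fix a smooth map $\chi:\R^3\to\R^3$, independent of $r$, such that $\chi(x+v)=\chi(x)+v$ for $v\in\La$, $\chi=0$ near each $a_i$, and $\chi$ depends only on $s$ near each arc. Such a map is first defined near the network, and then the periodic function $\chi(x)-x$ is extended with a cutoff.

\medskip
2. The potential. In dimension two or three, let $\beta_\rho$ be the smooth probability density proportional to $\exp\big(-1/(1-|x|^2/\rho^2)\big)$ on $|x|<\rho$ and zero elsewhere. The Hessian of $1/(1-|x|^2)$ is at least $2I$. So the Brascamp--Lieb inequality \cite{BL} gives
\begin{equation}\label{poinc}
\int\Big|f-\int f\beta_\rho\Big|^2\beta_\rho\le\frac{\rho^2}{2}\int|\nabla f|^2\beta_\rho .
\end{equation}
Define smooth densities on the balls and the tubes by
\[
\tau_a(x)=\beta_{4r}(x-a),\qquad \tau_e(x)\,dx=\eta_e(s)\,\beta_r(y)\,ds\,dy .
\]
Here $0\le\eta_e\le1$ is smooth, equals $1$ on $[0,L_e]$, vanishes outside $[-r,L_e+r]$, and depends only on the orbit of $e$. Choose large $G$-invariant numbers $\xi_e$ with
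\begin{equation}\label{tune}
\sin(\xi_eL_e)=-\sgn t_e,\qquad\text{and put}\quad b_e=|t_e|/\xi_e .
\end{equation}
With $\delta=\delta(r)>0$ to be fixed in Step 3, set
\begin{equation}\label{V}
\begin{gathered}
w=\delta+\sum_a\tau_a+\sum_eb_e\tau_e,\qquad
\omega=\frac\delta r+\sum_a\alpha_a\tau_a-\sum_e\xi_e^2b_e\tau_e,\\
V=\frac{\Delta\sqrt w}{\sqrt w}+\frac\omega w,\qquad (Ju)_a=\int\tau_a\,w^{-1/2}u\,dx .
\end{gathered}
\end{equation}
Then $V$ is smooth and $G$-invariant, and $J$ is real and equivariant.

Write a $k$-pseudo-periodic function as $u=\sqrt w\,e^{ik\cdot\chi}f$ with $f\in H^1(\R^3/\La)$. An integration by parts turns the form of $H(k)-\mu$ into
\begin{equation}\label{q}
q(f,f)=\int_{\R^3/\La}w\,|\nabla f+if\nabla(k\cdot\chi)|^2+(\omega-\mu w)|f|^2 .
\end{equation}
The fiber of $J$ becomes $f\mapsto(\int\tau_{a_i}f)_i$. Note that $q$ is linear in $(w,\omega)$. It is thus a sum of one term for each site, one for each edge, and a background term containing $\delta$. For the rest of the proof, sums over sites and edges are taken modulo $\La$. We use the Hilbert norm
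\[
\|f\|_r^2=\int_{\R^3/\La}w\big(|\nabla f|^2+|f|^2\big)+\frac\delta r|f|^2 .
\]

\medskip
3. Decomposition of the space. Let $\mathcal G$ be the space of periodic data $\phi=(z_a,\phi_e)$, where $\phi_e\in H^1(I_e)$ has the endpoint values $z_{e_-}$ and $z_{e_+}$. Its norm is given by $\|\phi\|^2=\sum|z_a|^2+\sum\|\phi_e\|_{H^1}^2$.

Define a function equal to $z_a$ on the ball at $a$ and on the adjacent end parts, and equal to $\phi_e(s)$ on the middle parts. Multiply it by a fixed periodic cutoff which is supported in the union of the balls and tubes and equals $1$ near the supports of all $\tau_a$ and $\tau_e$. Call the result $\I\phi$. In the unweighted norm, $\|\I\phi\|_{H^1}\le C_r\|\phi\|$, where $C_r\geq1$ depends only on $r$ and the geometry. We fix
\[
\delta=r^2/C_r^2 .
\]
Then the background part of $\|\I\phi\|_r^2$ is $O(r)\|\phi\|^2$, and $\|\I\phi\|_r\le C\|\phi\|$.

For $f\in H^1$, let $f_e(s)=\int f(s,y)\beta_r(y)\,dy$ be its mean over a cross-section. Put
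\[
Y=\Big\{f\in H^1(\R^3/\La):\ \int\tau_af=0\text{ for all }a,\quad f_e\text{ is affine on }I_e\text{ for all }e\Big\}.
\]
Then $H^1=\I\mathcal G\oplus Y$. Indeed, given $f$, the only possible choice is $z_a=\int\tau_af$, with $\phi_e$ equal to $f_e$ plus the affine function that corrects its endpoint values.

\medskip
4. Estimates on $Y$. We claim that for $f\in Y$,
\begin{equation}\label{small}
\int w|f|^2+\sum_e\int_{I_e}|f_e'|^2\,ds\le Cr\|f\|_r^2 .
\end{equation}
By \eqref{poinc}, $\int\tau_a|f|^2\le Cr^2\|f\|_r^2$. On the part $|s|\le r$ of a tube we have $\tau_e\le Cr\,\tau_{e_-}$. So the integral of $\tau_e|f|^2$ over this part is at most $Cr^3\|f\|_r^2$. In particular, $|f_e(s_0)|\le Cr\|f\|_r$ for some $s_0\in[0,r]$. Since $\int_0^{L_e}|f_e'|^2\le C\|f\|_r^2$, it follows that
\[
|f_e(s)|\le Cr^{1/2}\|f\|_r\qquad\text{for }0\le s\le Nr .
\]
The same estimates hold at the other end. As $f_e$ is affine on $I_e$, the last bound holds on all of $[0,L_e]$, and it also holds for $f_e'$ on $I_e$. Applying \eqref{poinc} on each cross-section gives $\int\tau_e|f|^2\le Cr\|f\|_r^2$. Finally, $\delta\int|f|^2\le r\|f\|_r^2$. This proves \eqref{small}.

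\medskip
5. Comparison with a form on the graph. On $\mathcal G$ define
\[
q^0(\phi,\phi)=\sum_a(\alpha_a-\mu)|z_a|^2+\sum_eb_e\int_{I_e}|D\phi_e|^2-(\xi_e^2+\mu)|\phi_e|^2\,ds,\qquad D=\partial_s+i\,\partial_s(k\cdot\chi).
\]
We claim that, as bounded forms on the orthogonal sum of $\mathcal G$ and $(Y,\|\cdot\|_r)$,
\begin{equation}\label{blocks}
q=q^0\oplus\langle\cdot,\cdot\rangle_r+O(r^{1/2}).
\end{equation}

On $Y\times Y$ this follows from \eqref{small} and the bound $|\omega-\delta/r|\le Cw$.

On $\mathcal G\times\mathcal G$ the site terms agree exactly. The end parts, the metric error in \eqref{metric} and the background each contribute $O(r)$.

Now consider $q(\I\phi,f)$ with $f\in Y$. The background contributes $O(r^{1/2})\|\phi\|\|f\|_r$. By \eqref{small}, so does every other term in which $f$ is not differentiated. In the remaining terms, $\nabla f$ is paired with $\nabla\I\phi+i(\I\phi)\nabla(k\cdot\chi)$. On the supports of the densities $\tau_a,\tau_e$, this vector vanishes outside the middle parts and equals $(D\phi_e)\nabla s$ on them. By \eqref{metric}, these terms add up to
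\[
\sum_eb_e\int_{I_e}\ol{D\phi_e}\,f_e'\,ds+O(r)\|\phi\|\|f\|_r ,
\]
which is $O(r^{1/2})\|\phi\|\|f\|_r$ by \eqref{small}. The term $q(f,\I\phi)$ is treated in the same way, and \eqref{blocks} follows.

The error in \eqref{blocks} is a polynomial of degree at most two in $k$. So all its $k$-derivatives are $O(r^{1/2})$ as well.

\medskip
6. Elimination of the wires. Put $\lambda_e=\sqrt{\xi_e^2+\mu}=\xi_e+O(E/\xi_e)$. If the $\xi_e$ are large and then $r$ is small, $\lambda_e|I_e|$ is as close to $\xi_eL_e$ as we wish. By \eqref{tune}, $\sin(\lambda_e|I_e|)$ is then close to $\pm1$.

Multiplication by $e^{ik\cdot\chi}$ turns $D$ into $\partial_s$. Expanding in a sine series, we see that $q^0$ is invertible on $\mathcal G_0=\bigoplus_eH^1_0(I_e)$, with an inverse bounded independently of $r$. To eliminate $\mathcal G_0$, solve $-\psi''=\lambda_e^2\psi$ on each $I_e$ with given endpoint values. The resulting Schur complement $F^0(k,\mu)$ is the fiber of a periodic matrix on $\Si$. This matrix is $\operatorname{diag}(\alpha_a-\mu)$ plus, for each edge, the block
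\[
\frac{b_e\lambda_e}{\sin(\lambda_e|I_e|)}
\begin{pmatrix}\cos(\lambda_e|I_e|)&-1\\-1&\cos(\lambda_e|I_e|)\end{pmatrix}
\]
on its two endpoints. By \eqref{tune}, this block is as close as we wish to $\left(\begin{smallmatrix}0&t_e\\t_e&0\end{smallmatrix}\right)$. The edges are fixed, so by \eqref{tform} the matrix $F^0$ is as close as we wish to $t-\mu$ in $C^\ell$.

\medskip
7. Conclusion. We have $\ker J=\I\mathcal G_0\oplus Y$. By \eqref{blocks} and Step 6, $q$ is invertible on $\ker J$ for small $r$. Take the functions $\I\phi$ with all $\phi_e$ affine as a complement. The block formula of Section \ref{sec:schur} shows that the Schur complement $F$ of $q$ differs from $F^0$ by $O(r^{1/2})$ in $C^\ell$. Thus
\begin{equation}\label{Fclose}
\sup_{t\in\Theta,\ |\mu|\le E}\|F(\cdot,\mu)-(t-\mu)\|_{C^\ell}
\end{equation}
can be made arbitrarily small. In particular, $F$ is invertible for $|\mu|=E$, and the first identity in \eqref{schur} gives (2).

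For real $\mu$, the index $\ngt(q)$ is the number of eigenvalues of $H(k)$ below $\mu$. The block on $\ker J$ is invertible for all $\mu\in[-E,E]$, so its index does not depend on $\mu$. By the second identity in \eqref{schur}, the number of eigenvalues in $(-E,E)$ is $\ngt F(k,E)-\ngt F(k,-E)$. When \eqref{Fclose} is small, this is the corresponding number for $t(k)$, which gives (1).

Finally, $\xi_e$, $r$ and $\delta$ are the same for all $t\in\Theta$. So the form \eqref{q} is affine in $t$, and (3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}

1. Approximation in families. Let $\Theta$ be as in Lemma \ref{lem:local}. Apply that lemma and then Proposition \ref{prop:net}. For each $h'\in\Theta$ we get an operator $H$ such that $H(k)$ has exactly $m$ eigenvalues in $(-E,E)$ and none at $\pm E$. Moreover,
\[
\mathcal R(\mu):=\iota^*J(H-\mu)^{-1}J^*\iota
\]
is as close as we wish to $(h'-\mu)^{-1}$ in $C^\ell$ for $|\mu|=E$. Let $P$ be the spectral projection of $H$ for $(-E,E)$. For $j=0,1$ put
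\[
A_j=\iota^*JH^jPJ^*\iota=-\frac1{2\pi i}\oint_{|\mu|=E}\mu^j\,\mathcal R(\mu)\,d\mu .
\]
Then $A_0$ is close to the identity and $A_1$ is close to $h'$. Hence
\[
\Phi=PJ^*\iota A_0^{-1/2}
\]
is a real equivariant isometry with smooth fibers. Since $P(k)$ has rank $m$, the range of $\Phi$ is the range of $P$. The model $\Phi^*H\Phi=A_0^{-1/2}A_1A_0^{-1/2}$ is admissible. It depends continuously on $h'\in\Theta$ in $C^\ell$, and it is uniformly as close to $h'$ as we wish.

\medskip
2. Exact matching on $Z$. We may assume that $\e<E-\|h\|$. Let $\jmath$ be the linear map sending an admissible model to its derivatives up to order $\ell$ on $Z$. Its image is a finite-dimensional real vector space. Models of finite range are dense, so $\jmath$ has a linear right inverse $\theta\mapsto h_\theta$ with values in such models.

Choose $\rho>0$ with $\|h_\theta\|_{C^\ell}<\e/2$ for $|\theta|\le\rho$. Choose $0<\e'<\e/4$ such that $|\jmath(h')|\le\rho$ whenever $\|h'\|_{C^\ell}\le2\e'$. Let $h^0$ be a model of finite range within $\e'$ of $h$. Apply Step 1 to the family $h^0+h_\theta$, $|\theta|\le\rho$, with accuracy $\e'$. This gives a continuous family of realized models $\tilde h_\theta$ with
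\[
\|\tilde h_\theta-h-h_\theta\|_{C^\ell}\le2\e' .
\]
The continuous map
\[
\theta\longmapsto\theta-\jmath(\tilde h_\theta-h)=-\jmath(\tilde h_\theta-h-h_\theta)
\]
sends the ball $|\theta|\le\rho$ into itself. By Brouwer's theorem it has a fixed point. There $\jmath(\tilde h_\theta-h)=0$ and $\|\tilde h_\theta-h\|_{C^\ell}<\e$. \qed

\section{Fermi arcs}
\subsection{Existence of the arcs}

Let $v_1,v_2,v_3$ be any basis of $\La$. In this section we write $x=\sum x_jv_j$ and $k=\sum k_jq_j$. The surface Brillouin zone is $\T^2=\R^2/\Z^2$, and $\pr(k)=(k_1,k_2)$. A \emph{surface potential} $V_s$ is a bounded real function which is periodic under $v_1,v_2$ and vanishes for large $x_3$. For $p\in\T^2$, let
\[
H^+(p)=-\Delta+V+V_s\qquad\text{in }x_3>0,
\]
with the Dirichlet condition at $x_3=0$ and the conditions $u(x+v_j)=e^{2\pi ip_j}u(x)$, $j=1,2$. For an ideal semimetal, define the set of surface states at the Fermi level and the projected charge by
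\[
\Gamma=\{p\in\T^2\setminus\pr(W):\ \ker H^+(p)\ne0\},\qquad Q(p)=\sum_{k\in W,\ \pr(k)=p}c(M_k).
\]

\begin{thm}\label{thm:arcs}
Let $H$ be any ideal semimetal. For every basis of $\La$ and every surface potential, the set $\Sigma=\Gamma\cup\pr(W)$ is compact. Each connected component of $\Sigma$ is arcwise connected, and the sum of $Q$ over it is zero. In particular, every $p$ with $Q(p)\ne0$ is joined by an arc in $\Sigma$ to a point whose projected charge has the opposite sign.
\end{thm}

We need the following lemma, which is proved in Appendix \ref{app:B}.

\begin{lem}\label{lem:toep}
\begin{enumerate}
\item[(1)] In $\T^2\setminus\pr(W)$, the set $\Gamma$ is locally the zero set of a real-analytic function.
\item[(2)] If $\gamma$ is a smooth loop in $\T^2\setminus\Sigma$, then the integral of $\mathcal F$ over the torus $\gamma\times(\R/\Z)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
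By Lemma \ref{lem:toep}(1), $\Sigma$ is compact. Let $\Sigma_0$ be one of its components. In a compact Hausdorff space, a component is the intersection of the closed and open sets containing it. As $\pr(W)$ is finite, some closed and open subset $\Sigma_1\supset\Sigma_0$ of $\Sigma$ contains no point of $\pr(W)\setminus\Sigma_0$.

Take a smooth function on $\T^2$ equal to $0$ on $\Sigma_1$ and to $1$ on $\Sigma\setminus\Sigma_1$. Let $\mathcal D$ be its sublevel set at a regular value in $(0,1)$. Then $\partial\mathcal D$ is a finite union of loops avoiding $\Sigma$. Apply Stokes' theorem on $\pr^{-1}(\mathcal D)$ with small balls around $W$ removed. By \eqref{flux} and Lemma \ref{lem:toep}(2), the sum of $Q$ over $\Sigma_0$ is zero.

Real-analytic sets are locally connected, so $\Sigma_0$ is locally connected outside a finite set. A compact connected metric space with this property is locally connected, and hence arcwise connected \cite[Chapters V and VIII]{Nadler}.
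\end{proof}

By Lemma \ref{lem:toep}(1), $\Gamma$ is either all of $\T^2\setminus\pr(W)$, which would be a flat surface band, or a locally finite union of analytic curves and points. The next theorem produces examples of the second kind.

\subsection{Prescribing the arcs}

\begin{thm}\label{thm:shape}
Let $\gamma_1,\dots,\gamma_n\subset\T^2$ be smooth embedded compact arcs such that the $2n$ arcs $\pm\gamma_j$ are pairwise disjoint. Let $\mathcal O_j^\pm$ be pairwise disjoint open neighborhoods of them. Then there exist an ideal semimetal and a surface potential with the following properties.
\begin{enumerate}
\item[(1)] $W$ consists of $4n$ two-fold Weyl points, one above each endpoint of the arcs.
\item[(2)] $\Sigma$ is contained in the union of the $\mathcal O_j^\pm$.
\item[(3)] For each $j$ and each sign, $\Sigma\cap\mathcal O_j^\pm$ contains an arc joining the endpoints of $\pm\gamma_j$.
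\end{enumerate}
\end{thm}

\begin{proof}
1. The model. Choose coordinates $(y_1,y_2)$ near each $\gamma_j$, defined on a neighborhood of the closed unit disc, in which $\gamma_j=[-1,1]\times\{0\}$. We take these charts disjoint. Near each disc put $a=(1+y_1^2+y_2^2)/2$ and $b=y_2$. Extend $a$ and $b$ to smooth real functions on $\T^2$, with $a>1$ outside the discs. For $k=(p,k_3)$ let
\[
h_0(k)=\begin{pmatrix}b(p)&a(p)+e^{-2\pi ik_3}\\a(p)+e^{2\pi ik_3}&-b(p)\end{pmatrix}.
\]
This matrix is singular only where $b=0$, $a=1$ and $k_3=1/2$. There is one such point above each endpoint of each $\gamma_j$. At these points $h_0$ vanishes and its differential is elliptic. Put
\[
h(k)=U\big(h_0(k)\oplus\ol{h_0(-k)}\big)U^*,\qquad U=\frac1{\sqrt2}\begin{pmatrix}I&I\\iI&-iI\end{pmatrix}.
\]
Since $\ol U$ is $U$ with its two block columns exchanged, $h$ satisfies \eqref{TR}. It also satisfies \eqref{invbound}, where $Z$ is the set of its $4n$ singular points.

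Let $T_h(p)$ be the Toeplitz matrix on the half-line with symbol $h(p,\cdot)$. We have
\[
T_{h_0}(p)=\begin{pmatrix}b&A^*\\A&-b\end{pmatrix},\qquad T_{h_0}(p)^2=(b^2+A^*A)\oplus(b^2+AA^*),
\]
where $A$ is $a(p)$ plus a shift of norm one. So $T_{h_0}(p)$ is invertible if $b\ne0$ or $a>1$, that is, away from the arcs $\gamma_j$. The second block of $h$ gives the complex conjugate of $T_{h_0}(-p)$. Therefore $T_h(p)^{-1}$ is uniformly bounded on the compact set $\mathcal K=\T^2\setminus\bigcup\mathcal O_j^\pm$.

\medskip
2. The bulk. Construct $V$ as in Section \ref{sec:proof}, with $G=\La$, $\ell=1$ and a small $\e$. It is the potential \eqref{V} of a local model $t$ with $\|t-h\|<\e$. As in Step 4 of the proof of Theorem \ref{thm:weyl}, $H$ is an ideal semimetal satisfying (1).

\medskip
3. The surface. Keep only the sites $a_i+\sum n_jv_j$ with $n_3\ge n_0$, and the edges joining two such sites. Take $n_0$ so large that this part of the network lies in $x_3>1$. Formula \eqref{V}, with the sums restricted in this way, defines a potential $V+V_s$ on the half-space, and $V_s$ is a surface potential.

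Repeat the proof of Proposition \ref{prop:net} with $k=p_1q_1+p_2q_2$ and $\mu=0$, replacing $H^1(\R^3/\La)$ by $H^1_0$ of the half-space modulo $\Z v_1+\Z v_2$. The cutoff in Step 3 is adapted to the retained balls and tubes, and $C_r$ is chosen to serve both networks. The estimate for each site or edge in Steps 3--6 uses only the integrals belonging to it and to its endpoints. There are finitely many types of sites and edges, and each site has bounded degree. So these estimates can be summed over the half-network with uniform constants.

It follows that the form of $H^+(p)$ is invertible on $\ker J$, and that its Schur complement is as close as we wish in norm to $T_t(p)$. We choose $\xi_e$ and $r$ to meet this requirement together with those of Step 2. Since $\|T_t(p)-T_h(p)\|\le\|t-h\|<\e$, the operator $H^+(p)$ is invertible for all $p\in\mathcal K$ when $\e$ is small. This proves (2).

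Each component of $\Sigma$ now lies in a single $\mathcal O_j^\pm$. That set contains exactly two projected Weyl points, each of charge $\pm1$. So (3) follows from Theorem \ref{thm:arcs}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:local}}\label{app:A}

1. Passing to free orbits. A real orthogonal representation of a finite group embeds isometrically in a multiple of the regular representation. Inducing to $G$ gives a real equivariant isometry $\iota:\ell^2(\La;\C^m)\to\ell^2(G)^n$ of finite range. Put
\[
h'=\iota h\iota^*+2E(1-\iota\iota^*).
\]
Then $h'(k)$ has $m$ eigenvalues in $(-E,E)$, the others equal $2E$, and $\iota^*(h'-\mu)^{-1}\iota=(h-\mu)^{-1}$. Fix a chamber $\mathcal C$. Identify the $n$ copies of $G$ with distinct orbits $Gx$ of free points $x\in\mathcal C$. We call these the principal orbits.

\medskip
2. Products of local operators. Call a real equivariant operator of finite range between two orbits \emph{local} if it couples only sites in the closure of a common chamber. Each block of $h'$ is a real linear combination of right translations $R_g:\delta_{g'}\mapsto\delta_{g'g}$. If $g\mathcal C=\mathcal C$, then $R_g$ is local.

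Now let $g$ be the reflection in a wall of $\mathcal C$, and let $x'$ be a generic point of that wall. The operator $S:\delta_{g'x}\mapsto\delta_{g'x'}$ is local, and so is its adjoint. Since $x'$ has stabilizer $\{1,g\}$,
\[
R_g=S^*S-1 .
\]
The reflections in the walls of $\mathcal C$ generate a group which is transitive on chambers \cite[Chapter V, \S3]{Bourbaki}. Together with the stabilizer of $\mathcal C$, they therefore generate $G$. Consequently $h'$ is a finite sum of terms
\begin{equation}\label{prod}
c\,(X+X^*),\qquad X=X_1X_2\cdots X_d ,
\end{equation}
with local factors $X_j$. The factors can be taken independent of $h\in\Theta$, with real coefficients $c$ affine in $h$. By inserting identities we may assume that $d\ge2$.

\medskip
3. Linearization. For each term \eqref{prod} and each $1\le j<d$, introduce two new orbits of the same type as the domain of $X_j$. Their base points are new free points of $\mathcal C$, or new generic points of the same wall. Moving a base point in this way does not affect locality. Let $u_j,y_j$ be the variables on the new orbits. Let $z$ be the variable on the principal orbits, and put $u_d=z$. Consider the form
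\[
2\re\Big[c\,\langle z,X_1u_1\rangle+\sum_{j=1}^{d-1}\langle y_j,X_{j+1}u_{j+1}-u_j\rangle\Big].
\]
All its couplings are local. Its block in the new variables pairs $y$ with $u$ through a triangular matrix with diagonal $-1$, so this block is invertible. Eliminating the new variables imposes $u_j=X_{j+1}u_{j+1}$ and leaves $2c\re\langle z,Xz\rangle$.

Summing over all terms, we get $h'=-AD^{-1}A^*$. Here $A$ and $D$ are local, $A$ is affine in $h$, and $D$ is symmetric, invertible and independent of $h$. For small $\nu>0$, define the local model
\[
t=\begin{pmatrix}0&\nu^{-1/2}A\\\nu^{-1/2}A^*&\nu^{-1}D\end{pmatrix}.
\]
For $|\mu|\le E$, the lower block of $t-\mu$ is invertible, and the Schur complement is
\[
-\mu-A(D-\nu\mu)^{-1}A^*=h'-\mu+O(\nu)\qquad\text{in }C^\ell .
\]
Regard $\iota$ as a map into the principal orbits. The two identities \eqref{schur} then give the resolvent estimate and the eigenvalue count, as in Step 7 of the proof of Proposition \ref{prop:net}. \qed

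\section{Proof of Lemma \ref{lem:toep}}\label{app:B}

1. The Toeplitz algebra. Cutting the half-space into cells identifies the Hilbert space of $H^+(p)$ with $\ell^2(\N;L^2(\Omega))$. Let $\mathfrak T$ consist of the operators $T_a+K$, where $K$ is compact and $T_a$ is the Toeplitz operator of a continuous function $a(k_3)$ with values in the compact operators on $L^2(\Omega)$.

We use two standard facts \cite{BS}, which extend from matrix symbols by finite rank approximation. First, $\mathfrak T$ is a $C^*$-algebra, and the symbol map $T_a+K\mapsto a$ is a $*$-homomorphism whose kernel is the ideal of compact operators. Second, suppose that $a$ is continuous in trace norm and that $1+a$ is invertible. Then $1+T_a+K$ is Fredholm, and its index is, up to sign, the winding number of $\det(1+a)$.

Fix $c>\|V\|_\infty+\|V_s\|_\infty+1$. We claim that $R^+(p)=(H^+(p)+c)^{-1}$ lies in $\mathfrak T$ and has symbol $(H(p,k_3)+c)^{-1}$. The surface potential changes the resolvent by a compact operator, so we may assume that $V_s=0$. Let $R$ be the resolvent on the full space with the same conditions in the directions $v_1,v_2$. Its compression to $x_3>0$ is the Toeplitz operator with the stated symbol.

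Let $f_n$ be supported in $x_3>0$ and tend weakly to zero. The function $u_n=Rf_n-R^+f_n$ solves $(H+c)u_n=0$ in $x_3>0$. It has the same boundary values as $\zeta Rf_n$, where $\zeta(x_3)$ is a compactly supported cutoff equal to $1$ near $0$. Dirichlet's principle gives $\|u_n\|_{H^1}\le C\|\zeta Rf_n\|_{H^1}$. The right side tends to zero by Rellich's theorem, because $Rf_n\to0$ weakly in $H^2$. So the difference of the two resolvents is compact, and the claim follows.

\medskip
2. Proof of (1). By Step 1, the essential spectrum of $H^+(p)$ is $\bigcup_{k_3}\spec H(p,k_3)$. For $p\notin\pr(W)$ it does not contain $0$. Conjugating by $e^{2\pi i(p_1x_1+p_2x_2)}$ shows that $R^+(p)$ is real-analytic in $p$. Locally in $p$, the eigenvalues near $0$ are therefore those of an analytic Hermitian matrix, and $\Gamma$ is the zero set of its determinant. We also see that $H^+(p)$ is invertible for $p\notin\Sigma$.

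\medskip
3. Proof of (2). Parametrize $\gamma$ by $s\in[0,1]$. Let $\Pi(s)$ be the spectral projection of $H^+(\gamma(s))$ for $(-\infty,0)$. Since $0$ is not in the spectrum, $\Pi(s)$ is a smooth loop in $\mathfrak T$, with symbol $P_-(\gamma(s),k_3)$. Solve
\[
U'=[\Pi',\Pi]\,U,\qquad U(0)=1 .
\]
Then $U(s)$ is a unitary element of $1+\mathfrak T$, and $U(s)\Pi(0)=\Pi(s)U(s)$. As $\Pi(1)=\Pi(0)$, the operator
\[
U(1)\Pi(0)+1-\Pi(0)
\]
is unitary, so its index is zero. Its symbol at $k_3$ is the identity on $\ker P_-(\gamma(0),k_3)$. On the range of that projection, the symbol is the holonomy of the connection $P_-\,d$ around $\gamma\times\{k_3\}$. By the index formula of Step 1, the determinant of this holonomy has winding number zero in $k_3$. By Stokes' theorem for the determinant line bundle, this winding number is, up to sign, the integral of $\mathcal F$ over $\gamma\times(\R/\Z)$. \qed

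\end{document}
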